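# FIVE-LIST-COLORING GRAPHS ON THE KLEIN BOTTLE AND THE TORUS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that the nine obstructions to 5-coloring on the Klein bottle are also the only obstructions to 5-list-coloring, and even to having Alon–Tarsi number at most five. The same holds for the four obstructions on the torus, which proves a conjecture of Dvořák and Moreno Peñarrubia. Every surface of larger Euler genus carries a 5-colorable graph with Alon–Tarsi number at least six.

## 1. Introduction

Graphs are finite and simple. Multigraphs may have parallel edges, but no loops. Surfaces are closed and connected, $N_k$ is the sphere with $k$ cross-caps, and $K+L$ is the join of $K$ and $L$.

The obstructions to 5-coloring were found for the torus by Thomassen [15]. For the Klein bottle they were found by Chenette, Postle, Streib, Thomas and Yerger [7] and, independently, by Kawarabayashi, Král', Kynčl and Lidický [10]. Below, $H_7$ is the Hajós sum of two copies of $K_4$, the graph $T_{11}$ is the cube of the 11-cycle, and $L_1,\dots,L_6$ are the graphs of [7, Figure 2].

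**Theorem 1.1** ([7, 10, 15]). *The minimal graphs that are not 5-colorable are $K_6$, $C_3+C_5$, $K_2+H_7$, $L_1,\dots,L_6$ on the Klein bottle, and $K_6$, $C_3+C_5$, $K_2+H_7$, $T_{11}$ on the torus.*

A graph is *$k$-choosable* if it can be properly colored from every assignment of lists of size $k$. The least such $k$ is denoted $\mathrm{ch}(G)$. Regarding each vertex as a variable, let
$$P_G=\prod_{uv\in E(G)}(u-v),$$
which is defined up to sign. The *Alon–Tarsi number* $\mathrm{AT}(G)$ is the least $k$ such that some monomial with nonzero coefficient in $P_G$ has all exponents less than $k$. Alon and Tarsi [2] proved that $\mathrm{ch}(G)\le \mathrm{AT}(G)$, and Schauz [13] extended this to online list coloring.

Planar graphs are 5-choosable by Thomassen [16], and satisfy $\mathrm{AT}\le5$ by Zhu [18]. Böhme, Mohar and Stiebitz [5] showed that $K_6$ is the only obstruction to 5-choosability in the projective plane. Postle and Thomas [12] proved that each surface has finitely many obstructions, but to our knowledge these have not been determined for any other surface.

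Dvořák and Moreno Peñarrubia [8] conjectured that every 5-colorable toroidal graph is 5-choosable. They verified by computer that no minimal counterexample has a cyclic system of non-contractible triangles with consecutive members at distance at most four. Balachandran and Sankarnarayanan [4] treated many, though not all, 6-regular triangulations of the torus. We settle the problem for both surfaces.

**Theorem 1.2.** *For a graph $G$ in the Klein bottle or the torus the following are equivalent:*

*(i) $G$ contains none of the graphs listed for that surface in Theorem 1.1;*

*(ii) $G$ is 5-choosable;*

*(iii) $\mathrm{AT}(G)\le5$.*

**Corollary 1.3.** *If $G$ is drawn in a surface of Euler genus at most two and $\chi(G)\ge5$, then $\chi(G)=\mathrm{ch}(G)=\mathrm{AT}(G)$.*

Indeed, $G$ can be drawn in the Klein bottle or the torus, so only the case $k=\chi(G)\ge6$ remains. A minimal subgraph with $\mathrm{AT}>k$ has minimum degree at least $k$. Hence it is 6-regular and $k=6$. By the Alon–Tarsi form of Brooks' theorem [9] it is $K_7$, a contradiction.

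Five cannot be lowered to four, because some planar graphs are not 4-choosable [17]. The bound on the genus is also best possible.

**Theorem 1.4.** *All 5-colorable graphs in a surface have Alon–Tarsi number at most five if and only if the surface has Euler genus at most two.*

To see the "only if" part, let $B(j,r)$ be the join of $j$ independent vertices with $r$ disjoint copies of $K_4$. This graph is 5-colorable. Its polynomial is antisymmetric in the variables of each $K_4$. So in a monomial with exponents at most four, each $K_4$ has total exponent at most $4+3+2+1$, and the independent set has total exponent at least $r(4j-4)$. This exceeds $4j$ for $B(2,3)$ and for $B(3,2)$.

The graph $B(2,r)$ can be drawn in $N_r$, with one cross-cap for each copy of $K_6$ minus an edge. The graph $B(3,2)$ can be drawn in the double torus, by gluing two toroidal drawings of $K_7$ along a face. Thus one of the two examples can be drawn in each surface of Euler genus at least three.

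We do not know whether all 5-colorable graphs of Euler genus three or four are 5-choosable. The graph $B(2,5)$ in $N_5$ is not. Give its two independent vertices disjoint lists, cover the $5\times5$ array of color pairs by five rectangles of shape $2\times3$ or $3\times2$, and give each $K_4$ the five colors of one rectangle.

As in [7, 15], our basic step deletes a vertex of degree five and identifies two of its neighbors. This is not available for lists, but Lemma 2.5 shows that it is available for the graph polynomial. Parallel edges created by the identification cannot all be discarded, so we work with multigraphs. In Section 3 we use Theorem 1.1 to reduce to 6-regular triangulations, and in Section 4 we treat those.

Graph polynomials over finite fields were applied to planar graphs in [6]. Deducing choosability from an isolated coloring, as we do in Lemma 2.2, is an idea of Akbari, Mirrokni and Sadjad [1]. Sikora [14] recently related Alon–Tarsi numbers of joins of uniquely colorable graphs with cliques to those of small multigraphs.

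## 2. Lemmas

A *coloring* of a multigraph $G$ is a proper coloring by elements of $\mathbb F_5$, that is, a point $c\in\mathbb F_5^{V(G)}$ with $P_G(c)\ne0$. Put $s(G)=4|V(G)|-|E(G)|$. We say that $G$ is *good* if there is a polynomial $Q$ over $\mathbb F_5$ with
$$\deg Q\le s(G)+7\qquad\text{and}\qquad \sum_{c\in\mathbb F_5^{V(G)}}P_G(c)Q(c)\neq0 .$$
We call $Q$ a *witness*. The null graph is good. Deleting an edge preserves goodness, because its factor can be moved into the witness. We shall use the fact that a monomial has nonzero sum over $\mathbb F_5^{V(G)}$ exactly when all its exponents are positive multiples of four.

**Lemma 2.1.** *If $G$ is good, then $\mathrm{AT}(G)\le5$.*

**Proof.** Let $n=|V(G)|$. We may take the witness $Q$ to be a monomial. Then the degree of $P_GQ$ is divisible by four, and so is at most $4n+4$. Let $\zeta$ be a primitive complex fifth root of unity. For $c\in\{0,\dots,4\}^{V(G)}$ put $x_v=\zeta^{c(v)}$ and $y_v=(x_v-1)/(\zeta-1)\in\mathbb Z[\zeta]$, and let
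$$Z=\sum_c P_G(y)Q(y)\prod_v x_v .$$
The homomorphism $\mathbb Z[\zeta]\to\mathbb F_5$ with $\zeta\mapsto1$ sends $y_v$ to $c(v)$. Hence $Z\ne0$.

As a polynomial in $x$, the product $P_G(y)Q(y)$ is a multiple of $P_G(x)$ of degree at most $4n+4$. Since $Z\neq0$, it has a monomial whose exponents are all congruent to four modulo five. By the degree bound they all equal four. Some monomial of $P_G$ divides this one. □

Given a coloring and an ordering of $V(G)$, a vertex *sees* the colors of its earlier neighbors. The *score* is the sum over all vertices of the number of colors seen.

**Lemma 2.2.** *If some coloring and ordering have score at least $|E(G)|-7$, then $G$ is good.*

**Proof.** Let $c$ be the coloring. Let $Q$ be the product of the factors $v-\alpha$, where $v\in V(G)$ and $\alpha\ne c(v)$ is a color not seen by $v$. Its degree is $4|V(G)|$ minus the score. By induction along the ordering, $c$ is the only point at which $P_GQ$ is nonzero. □

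For $X\subseteq V(G)$ let $\Pi_X$ be the product, over $\mathbb F_5$, of the factors of $P_G$ that involve $X$. A *residue* of $X$ is a nonzero polynomial in the variables outside $X$ that is the coefficient in $\Pi_X$ of a monomial in $X$ with all exponents at most four. Residues are homogeneous, and we write them up to a nonzero scalar.

The set $X$ is *removable* if it has a constant residue. Equivalently, $P_{G[X]}$ has a monomial with coefficient not divisible by five in which the exponent of each $y$, plus the number of edges from $y$ to $V(G)-X$, is at most four. In particular, a vertex of degree at most four is removable.

**Lemma 2.3.** *If $X$ is removable and $G\setminus X$ is good, then $G$ is good.*

**Proof.** Let the monomial $M$ give a constant residue, and put $M'=M^{-1}\prod_{y\in X}y^4$. Then $\Pi_XM'$ is homogeneous of degree $4|X|$, so its sum over $\mathbb F_5^X$ is a nonzero constant. Moreover, $\deg M'=s(G)-s(G\setminus X)$. Multiply a witness for $G\setminus X$ by $M'$. □

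For a multiset $S$ of variables let $e_k(S)$ be the $k$th elementary symmetric polynomial, and let $h_2=e_1^2-e_2$.

**Lemma 2.4.** *Let $F$ be a residue of $X$ of degree at most two, and let $y\notin X$. Write $F=\alpha y^2+F_1y+F_0$. Let $N$ be the multiset of neighbors of $y$ in $G\setminus X$, let $d=|N|$, and let $S=N\cup\{y\}$.*

*(i) If $d+\deg_yF\le4$, then $X\cup\{y\}$ has a residue of degree $\deg F-\deg_yF$.*

*(ii) If $d=4$, then $F_0-e_1(N)F_1+\alpha e_2(N)$ is zero or is a residue of $X\cup\{y\}$.*

*(iii) Suppose that $d\le4$ and that $X\cup\{y\}$ has no residue of degree at most $\deg F$. If $\alpha=0$, then $d=4$ and $e_1(S)$ divides $F$. If $\alpha\ne0$, then either $d=3$ and $F=\alpha h_2(S)$, or $d=4$ and $e_1(S)$ divides $F-\alpha h_2(S)$.*

**Proof.** Every nonzero coefficient of $y^j$, $j\le4$, in $F\prod_{t\in N}(y-t)$ is a residue of $X\cup\{y\}$. The leading coefficient gives (i), and the coefficient of $y^4$ gives (ii). In (iii) we have $d+\deg_yF\ge5$, and the coefficients of $y^d,\dots,y^4$ vanish. Solving these equations and using $h_2(S)=y^2+e_1(N)y+h_2(N)$ gives the stated forms. □

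The next lemma provides the identification step.

**Lemma 2.5.** *Let $x,y$ be distinct non-adjacent vertices of $G$, both adjacent to both ends of an edge $uv$. Let $G'$ arise by deleting one edge $yu$ and one edge $yv$ and identifying $y$ with $x$, keeping all other edges. If $G'$ is good, then so is $G$.*

**Proof.** We claim that for elements of $\mathbb F_5$ with $u\ne v$ and $x,y\notin\{u,v\}$,
$$h_2(x,y,u,v)(y-u)(y-v)=\begin{cases}-1&\text{if }x=y,\\ 0&\text{otherwise.}\end{cases}$$
The expression $2h_2=(x+y+u+v)^2+x^2+y^2+u^2+v^2$ is invariant under translation over $\mathbb F_5$. If $x\ne y$, we may assume that the four elements are $1,2,3,4$, and then it vanishes. If $x=y$, we may assume that $x=0$. Then $u^4=v^4=1$ gives $u^3+u^2v+uv^2+v^3=0$, and so $uv(u^2+uv+v^2)=-1$. This proves the claim.

It follows that $\sum_{y\in\mathbb F_5}P_G\,h_2(x,y,u,v)=\pm P_{G'}$ as functions. Since $s(G)=s(G')+2$, a witness for $G'$ multiplied by $h_2(x,y,u,v)$ is a witness for $G$. □

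We first apply this to obtain a variant of Zhu's theorem [18].

**Lemma 2.6.** *Let $H$ be a plane graph with outer cycle $C$ of length at most four, and let $X=V(H)-V(C)$. Let $G$ be a multigraph containing $X$. Suppose that its edges incident with $X$ are those of $H$, after the vertices of $C$ are identified with vertices of $G\setminus X$, not necessarily distinct. If $G\setminus X$ is good, then so is $G$.*

**Proof.** We use induction on $|X|$, and assume $X\neq\emptyset$. We may delete chords of $C$ from $H$, and we may add edges incident with $X$ to both $H$ and $G$. Thus we may assume that $C$ has no chord and that all inner faces are triangles: triangulate, and flip the chord if one appears. If another cycle of length at most four has a vertex inside, we apply the induction hypothesis twice. So assume that there is no such cycle.

By Euler's formula some $v\in X$ has degree at most five, and by Lemma 2.3 we may assume that its degree is five. Two neighbors of $v$ on $C$ must be consecutive around $v$, for otherwise they give a cycle of the excluded kind. Hence $v$ has three consecutive neighbors $x,u,y\in X$. For the same reason $x,y$ are non-adjacent and have no common neighbors besides $u,v$.

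Apply Lemma 2.5, and then delete $v$, which now has degree four. The resulting plane graph is simple, and so the induction hypothesis applies. □

From now on $\Sigma$ is the Klein bottle or the torus. For a multigraph $H$ drawn in $\Sigma$ and a face $f$, let $|f|$ be the total length of its boundary walks and let $\kappa(f)$ be its Euler characteristic. Euler's formula gives
$$\sum_f\bigl(|f|-3\kappa(f)\bigr)=3|V(H)|-|E(H)|.\tag{E}$$
A disk contributes $|f|-3$, and any other face contributes at least $|f|$. A *triangular face* is a disk of length three. We call $H$ *admissible* if it has no contractible cycle of length two. In that case all terms in (E) are nonnegative, and so $|E(H)|\le3|V(H)|$.

**Lemma 2.7.** *In an admissible multigraph, let a closed walk of length $\ell\ge3$ bound an open disk containing $m\ge1$ vertices. Then the sum of $6-\deg(y)$ over these vertices is at least $6-\ell$. It is at least $8-\ell$ if $m\ge2$, and at least $9-\ell$ if $m\ge3$.*

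**Proof.** At most $3m+\ell-3$ edges are incident with these vertices. The number of edges joining two of them is at most $0$, $1$ or $3m-6$, according as $m=1$, $m=2$ or $m\ge3$. Adding the two bounds gives a bound on the sum of their degrees. □

**Lemma 2.8.** *Let $J$ be one of the graphs listed for $\Sigma$ in Theorem 1.1, drawn in $\Sigma$. Then $J=T_{11}$, or $J=K_6$ and all faces are disks, or $J$ has two vertices of degree five incident only with triangular faces.*

**Proof.** We use (E). If a face of $K_6$ is not a disk, then it has length three and all other faces are triangular. The graphs $C_3+C_5$ and $K_2+H_7$ have one non-triangular face, bounded by a 4-cycle. They have at least five vertices of degree five, and these span no 4-cycle. The graphs $L_3,L_4$ triangulate $\Sigma$ and have at least three vertices of degree five.

For the remaining graphs we use [7, Lemmas 2.9 and 2.10] and their notation. The graphs $L_1,L_2$ have vertices $a_1,a_2,a_3$ of degree five and exactly one non-triangular face. The graphs $L_5,L_6$ have vertices $a_1,\dots,a_4$ of degree five and exactly two non-triangular faces. Each of those faces is incident with only one $a_i$. □

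## 3. Reducing to 6-regular triangulations

We shall prove that every 5-colorable admissible multigraph in $\Sigma$ is good. For the rest of the paper let $G$ be a counterexample with the least number $n$ of vertices and, subject to that, with the most edges.

**Lemma 3.1.**

*(i) No nonempty set is removable. In particular, $G$ has minimum degree at least five.*

*(ii) An open disk bounded by a closed walk of length at most four contains no vertex. This remains true if the walk uses one new edge drawn in a face of $G$.*

*(iii) No coloring and ordering have score at least $3n-7$.*

*(iv) No two vertices of degree five are joined by parallel edges.*

**Proof.** The first three statements follow from Lemmas 2.3, 2.6 and 2.2, respectively. For (iv), let $x,y$ have degree five and be joined by $\mu\ge2$ edges. Every disk face of the multigraph formed by these edges has length at least four, so $\mu\le4$ by Euler's formula. The monomial $xy^{\mu-1}$ has coefficient $\pm\mu$ in $(x-y)^\mu$. Thus $\{x,y\}$ is removable, contrary to (i). □

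**Lemma 3.2.** *Every face of $G$ is triangular, or is a disk bounded by a walk of length four on two vertices.*

**Proof.** By the choice of $G$, no edge can be added while preserving admissibility and 5-colorability. If a face is not a disk, it contains a non-separating arc joining vertices of different colors. Every cycle through that arc is non-contractible. Hence all faces are disks.

Suppose that in some coloring two non-consecutive corners of a face have different colors. The diagonal joining them lies in a contractible 2-cycle. The disk bounded by this cycle contains one part of the face, but no vertex, by Lemma 3.1(ii). So two consecutive edges of $G$ on that part form a contractible 2-cycle, a contradiction.

Consequently every non-triangular face is bounded by a walk $xvyw$ such that $c(x)=c(y)$ and $c(v)=c(w)$ in every coloring $c$. By symmetry it suffices to prove that $x=y$.

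Suppose not. Form $G'$ by deleting the two edges of this walk at $y$ and identifying $y$ with $x$ across the face. A contractible 2-cycle of $G'$ would come from a path $xty$ which, together with the diagonal, bounds a disk. That disk has no vertex inside and contains half of the face. Hence a deleted edge would form a contractible 2-cycle with $ty$. So $G'$ is admissible.

The colorings of $G'$ correspond bijectively to those of $G$, and so $G'$ is good by the choice of $G$. At each coloring,
$$P_G\cdot(x-v)^2=P_{G'}\cdot(x-v)^4=P_{G'},$$
up to a fixed sign. Since $s(G)=s(G')+2$, it follows that $G$ is good, a contradiction. □

A vertex is *special* if it has degree five and is incident only with triangular faces. Its *link* is the closed walk formed by the edges opposite to it in those faces.

**Lemma 3.3.** *The link of a special vertex has the form $xuxab$, and its neighbors are pairwise adjacent.*

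**Proof.** Let $v$ be special, with link $u_1u_2u_3u_4u_5$.

(1) *Suppose that $u_1,u_3$ are distinct and non-adjacent. Form $G'$ by deleting $v$ and the link edge $u_2u_3$ and identifying $u_1,u_3$ into a vertex $z$ across the resulting face. Then $G'$ is admissible and not 5-colorable.*

A contractible 2-cycle in $G'$ comes from a cycle $vu_1tu_3$ bounding a disk. This disk has no vertex inside. Hence at most one edge at $v$ lies inside, and such an edge ends at $t$. That edge must be $vu_2$. But then the deleted link edge forms a contractible 2-cycle with $tu_3$. Thus $G'$ is admissible. If it were 5-colorable, it would be good, and so would $G$, by Lemmas 2.3 and 2.5. This proves (1).

In a coloring of $G$ two positions of the link have the same color, and they are at distance two. By (1) they carry the same vertex. So the link has the form $xuxab$. Its first two edges are distinct, since $u$ does not have degree two. Together with Lemma 3.2, this shows that

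(2) *every vertex of degree five in $G$ is incident with parallel edges.*

It remains to show that each of $a,b$ is equal or adjacent to $u$. By symmetry suppose that $a$ is neither. Let $G'$ be obtained by identifying $u$ and $a$ as in (1). In $G'$ the vertices $x,z$ are joined by parallel edges, and only $x,z,b$ have changed degree. So by (2),

(3) *a vertex of $G'$ not incident with parallel edges has degree at least six, except that $b$ may have degree five.*

A vertex inside a disk bounded by a cycle is not incident with parallel edges. Hence (3) and Lemma 2.7 imply that

(4) *a disk bounded by a cycle of $G'$ of length $\ell$ has no vertex inside if $\ell\le4$, and at most one if $\ell\le6$.*

By Theorem 1.1, $G'$ contains a listed graph $J$. Since $G$ is 5-colorable, $z\in V(J)$. By (4), every triangular face of $J$ is a face of $G'$. Thus $J\ne T_{11}$, because $G'$ has parallel edges. By (3), only $b$ can be a vertex of degree five in $J$ incident only with triangular faces. By Lemma 2.8, $J=K_6$ and its faces are disks. By (E), all faces have length at most six, and at most one has length at least five.

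(5) *At most one vertex of $G'$ lies outside $J$, and such a vertex has at least five distinct neighbors in $J$.*

If all faces of $J$ are bounded by cycles, this follows from (3) and (4). Otherwise some face has length six and a repeated vertex, and all other faces are triangular. Only $b$ can be missing from that face, so its boundary is $rpqrp'q'$, on five distinct vertices. All neighbors of $b$ are in $J$, and so $x\in V(J)$. One of the parallel edges $xz$ is therefore a diagonal of this face. By (3) and (4), it does not cut off a triangle whose middle vertex is $p$, $q$, $p'$ or $q'$. Hence it divides the face into two disks bounded by cycles, at most one of which has length five. Now (3) and (4) give (5).

Let $K=J\setminus z$. Take any coloring of $G$, and list first $K$, then $u,a$, then the vertex from (5) if it exists, and finally $v$. The clique $K$ scores 10. Each of its vertices is adjacent to $u$ or $a$, so these two score at least 5 together. The vertex from (5) and the vertex $v$ score at least 3 each. The total is at least $3n-6$, contrary to Lemma 3.1(iii). □

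A special vertex with link $xuxab$ has *type A* if $u\notin\{a,b\}$. Otherwise it has *type B*, and we write its link as $xuxub$. We write $N[v]$ for the closed neighborhood of $v$.

**Lemma 3.4.** *Every special vertex $v$ lies inside a Möbius band $M_v$ that is a union of faces and is bounded by a triangle, as follows.*

*(A) In type A, the neighbors of $x$ are $v,v,u,u,a,b$, and $M_v$ consists of the faces at $v$ or $x$. Its boundary is $uab$, and it has four corners at $u$ and three at each of $a,b$.*

*(B) In type B, $M_v$ consists of the faces at $v$. Its boundary is $xub$, and it has four corners at each of $x,u$.*

**Proof.** Let $H$ consist of the edges at $v$, the link and, in type A, one edge $ua$ and one edge $ub$. In type A it has five vertices and twelve edges.

In type B let $f_1,f_2,f_3$ be the link edges joining $x$ and $u$, in order. If $f_1=f_3$, then $H$ has nine edges and exactly one face not incident with $v$. This face has length three, and by (E) it is a Möbius band. Then (B) holds. So in type B we may assume that $H$ has ten edges. The faces not incident with $v$ then have total length five. If one of them is not a disk, then by (E) it has length two and the other is triangular. This gives $b$ degree three in $G$, a contradiction. So they consist of a single disk of length five.

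(1) *Some face of $H$ is not a disk.*

Suppose otherwise. By (E) and Lemma 3.1(ii), all $m$ vertices outside $H$ lie in one face, of length at most six in type A and of length five in type B. Each of these vertices that has degree five is joined to two positions of the boundary walk carrying the same vertex.

Any two such pairs of positions interlace. In a pentagon this holds because there are no loops. In a hexagon, two pairs that do not interlace would both be at distance two. This would require four sides of the face to lie on parallel edges of $H$, whereas in type A only two such sides are available.

Hence, if there are several inner vertices of degree five, they all use the same pair. By Lemma 3.1(ii) there are at most two of them. Lemma 2.7 now gives $m\le2$ in type A and $m\le1$ in type B. Each inner vertex is joined to at least four positions, and so to two consecutive ones. Listing $H$ first gives score at least $10+2m$ in type A and $6+2m$ in type B. This is at least $3n-7$, a contradiction. This proves (1).

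By (1), $v$ has type A. The two edges $ux$ are not consecutive around $u$ in $H$, so no boundary walk has length two. By (E), one face is a Möbius band of length three and all others are triangular. Considering the corners at $u$, we see that the three faces not incident with $v$ are bounded by $uxa$, $uab$ and $ubx$. Since $a$ and $b$ have degree four in $H$, both lie on the Möbius face. That face is therefore bounded by $uab$, and its complement satisfies (A). □

**Lemma 3.5.** *$G$ is a 6-regular triangulation.*

**Proof.** Let $v$ be special.

(1) *$G[N[v]]$ has at most $3|N[v]|-2$ edges.*

Otherwise, by (E), all its faces are disks of length at most four. Then $V(G)=N[v]$ is a clique, contrary to Lemma 3.1(iii).

(2) *In type A, $\deg(u)\ge7$, $\deg(a),\deg(b)\ge6$, and these three degrees sum to at least 20. In type B, $\deg(x),\deg(u)\ge6$, and these two degrees sum to at least 14.*

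We use Lemma 2.4(i) and (ii). If $X$ has a linear residue, then every vertex occurring in that residue has degree at least four in $G\setminus X$, for otherwise we obtain a removable set.

In type A, the set $\{v\}$ has residue $2x+u+a+b$, and so $\{v,x\}$ has residue $3u+a+b$. This gives the three individual bounds. Suppose that all three are attained, and let the remaining neighbors of $u$ be $a,b,t,t'$. Then $2a+2b+3t+3t'$ is zero or is a residue of $\{v,x,u\}$. Both $a$ and $b$ have at most three edges left, so both have coefficient zero. Hence $\{t,t'\}=\{a,b\}$, contrary to (1).

In type B, the individual bounds follow from Lemma 3.1(iv). If the sum is less than 14, then by symmetry $\deg(x)=6$ and $\deg(u)\le7$. The set $\{v\}$ has residue $2x+2u+b$. Let the remaining neighbors of $x$ be $u,u,b,t$. Then $\{v,x\}$ has residue $2u+b+2t$. The vertex $u$ occurs in it and has at most three edges left, a contradiction. This proves (2).

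(3) *The bands of distinct special vertices share no face. Hence there are at most two special vertices.*

Every face of $M_v$ is incident with a vertex whose closed neighborhood is $N[v]$. So if two bands share a face, their special vertices are adjacent. By (2) and Lemma 3.4, a special neighbor of $v$ can only be the vertex $b$ in type B. But then all five edges at $b$ lie in $G[N[v]]$ by Lemma 3.3, so this subgraph has at least eleven edges, contrary to (1). Finally, $\Sigma$ does not contain three disjoint open Möbius bands. This proves (3).

Let $\nu\le2$ be the number of special vertices, and let $\varphi$ be the number of faces of length four. Let $D$ be the sum of $\deg(y)-6$ over the vertices of degree at least seven. By (E), $\sum_y(6-\deg(y))=2\varphi$. By Lemmas 3.1(iv) and 3.2, at most $\nu+\varphi$ vertices have degree five. Hence $D\le\nu-\varphi$. If $\nu=0$, the lemma follows.

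Otherwise (2) forces $\nu=D=2$. Let $v,v'$ be the special vertices. For each of them, the vertices named in (2) account for all of $D$. Choose a vertex $t$ of degree at least seven with four corners in $M_v$. If $\deg(t)=7$, then $t$ has at least three corners in $M_{v'}$. If $\deg(t)=8$, then $t$ is the only vertex of degree at least seven, and by (2) it has four corners in $M_{v'}$.

In both cases the two boundary triangles share their two edges at $t$. By Euler's formula their third edges coincide or bound a disk, and admissibility excludes the latter. So $V(G)$ is the union of the cliques $N[v]$ and $N[v']$, which share a triangle. Listing that triangle first gives score at least $3n-6$, a contradiction. □

## 4. Using the triangular lattice

We use the standard description of 6-regular triangulations (see [3, 11]). Let $T$ be the triangular lattice. Its vertices are the integer pairs $(i,j)$ with $i\equiv j\pmod 2$, placed at $(i/2,\,j\sqrt3/2)$. The neighbors of $(i,j)$ are $(i\pm2,j)$ and $(i\pm1,j\pm1)$. A *row* has fixed $j$, and a *column* has fixed $i$.

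Making every face of $G$ equilateral shows that $G=T/\Gamma$, where $\Gamma$ is a group of isometries of $T$ acting freely on the plane. For the torus, $\Gamma$ consists of translations. For the Klein bottle, it is generated by a glide reflection $\gamma$ of least shift and a translation $\tau$ perpendicular to its axis. Its translations are then generated by $\gamma^2$ and $\tau$. In suitable coordinates one of the following holds, where $\varepsilon\in\{0,1\}$ has the parity of $p$:

(P) $\gamma(i,j)=(i+p,\ \varepsilon-j)$ and $\tau(i,j)=(i,\ j+2q)$;

(N) $\gamma(i,j)=(\varepsilon-i,\ j+p)$ and $\tau(i,j)=(i+2q,\ j)$.

As $G$ has no loops, $p\ge3$ in (P) and $p\ge2$ in (N). Thus $\gamma^2$ has length at least three.

Since $G$ is 6-regular, a set $X$ is removable if $P_{G[X]}$ has a monomial, with coefficient not divisible by five, in which each $y$ has exponent at most $\deg_{G[X]}(y)-2$. In each case of the next two lemmas we exhibit such a monomial, or a score of at least $3n-7$. Either contradicts Lemma 3.1.

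**Lemma 4.1.** *$\Gamma$ contains no translation of length less than three.*

**Proof.** The possible lengths are $\sqrt3$, $2$ and $\sqrt7$.

For length $\sqrt3$, the vertex set of $G$ is $\mathbb Z_n$, with two edges from $i$ to $i+1$ and one from $i$ to $i+2$. If $n\le5$, then $V(G)$ is a clique and scores at least $3n-6$. Otherwise four consecutive vertices induce the polynomial $(a-b)^2(b-c)^2(c-d)^2(a-c)(b-d)$. Up to sign, its coefficient of $ad$ is $bc(b+2c)(c+2b)(b-c)^2$. Hence $ab^3c^3d$ has coefficient $\pm6$.

For length $2$, the multigraph $G$ is a cyclic sequence of $n/2$ double edges, with consecutive ones completely joined. If $n=4$, then $V(G)$ is a clique. If $n=6$, then $G$ is not 5-colorable. Otherwise take three consecutive double edges $ab$, $uv$, $cd$. We use the following computation.

(∗) *The coefficient of $u^4v^4$ in $(u-v)^2\prod_{t\in\{a,b,c,d\}}(u-t)(v-t)$ is $-2h_2(a,b,c,d)$. The monomial $a^2bc^2d$ has coefficient $1$ both in $h_2\cdot(a-b)^2(c-d)^2$ and in $h_2\cdot(a-b)(c-b)(a-d)(c-d)$.*

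Thus $u^4v^4a^2bc^2d$ has coefficient $\pm2$.

For length $\sqrt7$, the quotient of $T$ by the translation is $\mathbb Z$, with $i$ adjacent to $i\pm1,i\pm2,i\pm3$. Order $V(G)$ by first appearance among the images of $0,1,-1,2,-2,\dots$. Every vertex after the third is adjacent to an earlier triangle, so the score is at least $3n-6$. □

**Lemma 4.2.** *Every glide reflection in $\Gamma$ has shift at least three.*

**Proof.** We must exclude $p=3,4,5$ in (P) and $p=2,3$ in (N). By Lemma 4.1, $q\ge2$ in (P) and $q\ge3$ in (N).

*Case 1: (P) with $p=3$.* Row 0 induces a triangle $abc$ with all edges doubled. The monomial $a^2b^2c^2$ has coefficient $\pm6$.

*Case 2: (P) with $p=4$.* Rows 0 and 1 induce a double edge completely joined to a 4-cycle, and (∗) applies.

*Case 3: (P) with $p=5$.* Rows $1,\dots,q$ partition $V(G)$ into sets of size five, and row 1 is a clique. Color $(i,j)$ in these rows by $i$ modulo 5. List the rows in turn, each in cyclic order. The first scores 10, and each later row scores at least $2+3+3+3+4=15$.

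*Case 4: (N) with $p=2$.* Columns 0, 1, 2 give the sets $\{o\}$, $\{a,b\}$, $\{y,z\}$. The edges $oa,ob$ are double, $ab$ is single, and $y,z$ are adjacent to $o,a,b$. If $q=3$, these five vertices form a clique, and the only other vertex is adjacent to four of them. The score is then 14.

If $q\ge4$, there are no further edges among the five vertices. The coefficient of $yzo^4$ in their polynomial is $\pm(a^2+ab+b^2)^2(a-b)$. Hence $yzo^4a^3b^2$ has coefficient $\pm1$.

*Case 5: (N) with $p=3$.* Columns $1,\dots,q$ partition $V(G)$ into triples. Column 1 is a triangle $abc$, completely joined to the independent set $\{r_1,r_2,r_3\}$ of column 2. If $q=3$, then column 3 is a triangle, completely joined to column 2 and matched to column 1. Color column 2 by $4,4,0$ and the two triangles properly by $1,2,3$. Listing the columns in order gives score at least $3n-6$.

If $q\ge4$, take the vertex $y$ of column 3 adjacent to $a$. We may assume that its neighbors in the first two columns are exactly $a,r_1,r_2$. Write $e_k=e_k(a,b,c)$ and $\Delta=(a-b)(a-c)(b-c)$. The coefficient of $yr_1^2r_2^2r_3$ in the polynomial of these seven vertices is $\pm\Delta(e_2^3-2ae_1e_2^2)$. The coefficient of $a^4b^3c^2$ in $\Delta e_2^3$ is $6-3-3+1=1$. In $a\Delta e_1e_2^2$ it is zero, because $\Delta e_1e_2^2$ is antisymmetric. Hence $yr_1^2r_2^2r_3a^4b^3c^2$ has coefficient $\pm1$. □

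**Lemma 4.3.** *$G$ is simple and contains no $K_4$. No cycle of length at most four separates $\Sigma$ into two parts that both contain vertices. Some vertex and its neighbors induce a wheel.*

**Proof.** A pair of parallel edges would give a nonidentity element of $\Gamma$ moving a vertex of $T$ by less than three. So would an edge between two vertices at distance two on a link. Both are excluded by Lemmas 4.1 and 4.2. Among any three vertices of a hexagon, two are at distance two. This proves the first assertion.

A cycle as in the second assertion is not contractible, by Lemma 3.1(ii). So it bounds a Möbius band and represents the square of a glide reflection. By Lemma 4.2 its length is at least six, a contradiction.

Suppose that $\Gamma$ contains a translation of length three. Then two consecutive rows in its direction give an octahedron in $G$, which is induced by the first assertion. In the polynomial of the octahedron, the product of the squares of all six variables has coefficient $\pm6$. So the octahedron is removable, a contradiction.

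Therefore every nonidentity element of $\Gamma$ moves $(1,1)$ by more than three. Here we use that a shift of exactly three occurs only in (P) with $p=6$, where $(1,1)$ lies on no axis. Hence the link of the corresponding vertex of $G$ has no chord. □

**Lemma 4.4.** *The vertex set of this wheel has a residue of degree two.*

**Proof.** Let $w$ be the center and $r_1\cdots r_6$ the rim. Let $F$ be the coefficient of $w^4r_1^4\cdots r_6^4$ in $\Pi_{N[w]}$. Since 30 edges meet the wheel, $F$ is a quadratic form. We must show that $F\ne0$.

Take a vertex $t$ outside the wheel adjacent to two consecutive rim vertices. Up to sign, the coefficient of $t^2$ in $F$ is the sum of $c_{ij}$ over the pairs $r_i,r_j$ of neighbors of $t$. Here $c_{ij}$ is the coefficient of $r_ir_j\cdot r_1\cdots r_6$ in $e_2(r_1,\dots,r_6)P_{C_6}$. Substituting $(-1)^kr_k$ for $r_k$ shows that, up to a common sign,
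$$c_{ij}=\sum_{k<l}(-1)^{i+j+k+l}\,O_{kl},$$
where $O_{kl}$ counts the orientations of the rim whose set of sources is $\{i,j\}-\{k,l\}$ and whose set of sinks is $\{k,l\}-\{i,j\}$.

The pairs $\{k,l\}$ that share two, one and no elements with $\{i,j\}$ contribute $2,0,0$ if $i,j$ have different parity. They contribute $2,-4,1$ otherwise. So if $t$ has $\lambda$ odd and $\mu$ even neighbors on the rim, the coefficient of $t^2$ is
$$\pm\Bigl(2\lambda\mu-\tbinom\lambda2-\tbinom\mu2\Bigr).$$
For $1\le\lambda,\mu\le3$ the expression in parentheses is $2$, $3$, $6$, $8$ or $12$. None of these is divisible by five. □

**Proof of Theorem 1.2.** Statement (iii) implies (ii) by [2], and (ii) clearly implies (i). By Theorem 1.1 and Lemma 2.1, it remains to show that the counterexample $G$ chosen in Section 3 does not exist.

By Lemma 4.4 there is a maximal set $W$ that contains the wheel and has a residue $F$ of degree at most two. By Lemma 3.1(i), $W\ne V(G)$. For $y\notin W$ let $d(y)$ and $S(y)$ be its degree and closed neighborhood in $G\setminus W$. Let $Y$ be the set of such vertices with $d(y)\le4$. By the maximality of $W$, Lemma 2.4(iii) applies to every $y\in Y$. In particular, $d(y)\in\{3,4\}$ for these vertices.

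(1) $\displaystyle\sum_{y\in Y}(5-d(y))\ge5$.

Consider the edges incident with exactly one face whose three vertices lie in $W$. They form a nonempty even subgraph that separates the center of the wheel from $V(G)-W$ in $\Sigma$. By Lemma 4.3 there are at least five such edges. The other face at such an edge has its third vertex in $Y$. A vertex $y\in Y$ has $6-d(y)\le3$ neighbors in $W$, and so arises from at most $5-d(y)$ of these edges. This proves (1).

Over $\mathbb F_5$, the form $h_2$ in four variables has rank three. The form $h_2$ in five variables restricts to it on the hyperplane $e_1=0$. So if Lemma 2.4(iii) holds with $\alpha\ne0$ for some $y\in Y$, then $F$ has no linear factor.

Suppose first that $F$ has a linear factor. Then $d(y)=4$ and $e_1(S(y))$ divides $F$ for every $y\in Y$. Hence there are at most two different sets $S(y)$. Each belongs to at most two vertices $y$, because $G$ has no $K_4$. Thus $|Y|\le4$, contrary to (1).

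So $F$ has no linear factor, and $y^2$ occurs in $F$ for every $y\in Y$. By Lemma 2.4(iii), every vertex whose square occurs in $F$ lies in $S(y)$ for all $y\in Y$. Hence $Y$ is a clique, and so $|Y|\le3$. By (1), $|Y|=3$ and some $y_0\in Y$ has $d(y_0)=3$.

Then $F$ is a scalar multiple of $h_2(S(y_0))$, and so $Y\subseteq S(y_0)\subseteq S(y)$ for every $y\in Y$. Thus three of the four vertices of $S(y_0)$ are adjacent to all the others. So $S(y_0)$ induces $K_4$, contrary to Lemma 4.3. □
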